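# Compressive Spectral Clustering: A Short Proof of Norm Conservation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Compressive spectral clustering replaces the first $k$ eigenvectors of a graph Laplacian by a few random signals passed through a polynomial filter. Its main guarantee, the general norm conservation theorem of Tremblay, Puy, Gribonval and Vandergheynst, says that this substitution nearly preserves the distances between nodes. The known proof splits the filter into an ideal part and an error, and applies the Johnson–Lindenstrauss lemma to each. We give a shorter proof in which the filter is never split. It consists of Parseval's identity and one exponential moment estimate, which we also prove. The theorem is recovered in full, for Gaussian, Bernoulli and sparse signals. The same argument shows that, for a distortion $\delta$, the rescaled stop-band error may be of order $\sqrt\delta$ instead of $\delta$, and this order is optimal.

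## 1. Introduction

Spectral clustering (SC) represents each of the $N$ nodes of a graph by a point of $\mathbb R^k$, read off the first $k$ eigenvectors of the Laplacian, and groups these points with $k$-means (Ng et al., 2002). Only the distances between the points matter. Compressive spectral clustering (CSC), due to Tremblay et al. (2016b), estimates these distances on a sample of $n$ nodes by filtering $O(\log n)$ random signals, and computes no eigenvector.

The estimate has two sources of error: the signals are few, and the filter is only a polynomial approximation of the ideal one. The *general norm conservation theorem* (Tremblay et al., 2016b, Theorem 4.1) controls both. Our purpose is to simplify its proof.

### 1.1. Related work

For the ideal filter and unnormalised features, distance preservation was shown by Ramasamy & Madhow (2015) and by Tremblay et al. (2016a). The general theorem adds the normalisation and allows different filter errors in the pass band and the stop band. Its original proof is the only one we know of. Later analyses of random filtering concern other quantities, such as the $k$-means cost (Martin et al., 2017) or the misclassified nodes (Pydi & Dukkipati, 2017; Macgregor, 2023).

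The closest argument to ours is that of Ramasamy & Madhow (2015, Theorem 1). They first compare the polynomial filter with the ideal one, and then apply the Johnson–Lindenstrauss (JL) lemma once. We borrow this order of steps. Their comparison uses the triangle inequality with a single uniform error, and does not give the general theorem (see Sec. 4.2).

The JL lemma (Johnson & Lindenstrauss, 1984) has several elementary proofs, *e.g.*, by Dasgupta & Gupta (2003), Achlioptas (2003) and Garivier & Pilliat (2025). We claim no novelty for the version proved here. It combines Achlioptas' comparison with Gaussian moments and the geometric series from the classical proof of Bernstein's inequality (see Boucheron et al., 2013).

### 1.2. Contribution: a proof without an error operator

We bound the energy of the filtered signal directly, instead of bounding its deviation from the ideally filtered signal. For distances above the resolution of the theorem, the proof then reads:

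- the filter changes a squared distance by a factor between $1-\delta$ and $1+\delta$;
- the random signals change it by a second such factor;
- the distance itself therefore changes by a factor between $1-\delta$ and $1+\delta$.

The same inequalities cover the distances below the resolution. The proofs use no result from the works cited above.

## 2. Background

We keep the notation of Tremblay et al. (2016b). Norms are Euclidean, logarithms are natural, and $\boldsymbol\delta_i\in\mathbb R^N$ is the $i$-th coordinate vector.

### 2.1. Graph signal processing

**The graph Fourier matrix.** Let $\mathsf L$ be the normalised Laplacian of an undirected weighted graph on $N$ nodes. Its eigenvalues are $\lambda_1\le\dots\le\lambda_N$, and $\mathsf U$ is an orthogonal matrix of corresponding eigenvectors. The first $k$ columns of $\mathsf U$ form $\mathsf U_k$. We write $\hat x=\mathsf U^\top x$.

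**Graph filtering.** A real function $g$ acts on signals through the symmetric matrix $g(\mathsf L)=\mathsf U\,\mathrm{diag}(g(\lambda_l))\,\mathsf U^\top$. Parseval's identity gives

$$\|g(\mathsf L)x\|^2=\sum_{l=1}^N g(\lambda_l)^2\,\hat x_l^2. \tag{1}$$

The ideal low-pass filter $h_{\lambda_k}$ is the indicator function of $[0,\lambda_k]$, and its matrix is $\mathsf H=\mathsf U_k\mathsf U_k^\top$. This identity, on which the original proofs also rest, presumes that $\lambda_k<\lambda_{k+1}$. We keep that convention.

### 2.2. Spectral clustering

The local cumulative coherences $v_k(i)=\|\mathsf U_k^\top\boldsymbol\delta_i\|$ are assumed positive, as they must be for SC to be defined. Set

$$\mathsf V_k=\mathrm{diag}\big(1/v_k(i)\big),\qquad v=\min_i v_k(i)\in(0,1].$$

SC assigns to node $i$ the unit vector $f_i=\mathsf U_k^\top\mathsf V_k\boldsymbol\delta_i$, and works with the distances $D_{ij}=\|f_i-f_j\|$.

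## 3. Principles of the proof

Both theorems of Tremblay et al. on distances come from one deterministic fact and one probabilistic fact.

1) A pair of nodes is encoded by the signal $x=\mathsf V_k(\boldsymbol\delta_i-\boldsymbol\delta_j)$. By the definitions above,

$$\sum_{l\le k}\hat x_l^2=D_{ij}^2,\qquad \sum_{l=1}^N\hat x_l^2=\|x\|^2\le\frac2{v^2}. \tag{2}$$

Together with (1), this controls the energy of $x$ after filtering.

2) The energy of a fixed vector can be estimated from its inner products with a few random signals.

### 3.1. Measuring energy with random signals

Let $\mathsf R=(r_1|\cdots|r_d)\in\mathbb R^{N\times d}$ have independent entries distributed as $\xi/\sqrt d$. CSC allows three laws for $\xi$:

- standard Gaussian;
- Bernoulli, *i.e.*, uniform on $\{-1,1\}$;
- sparse, *i.e.*, $\pm\sqrt3$ with probability $1/6$ each and $0$ otherwise.

All three are symmetric with variance $1$. For $m\ge1$, their moments of order $2m$ are respectively $(2m-1)!!=1\cdot3\cdots(2m-1)$, $1$ and $3^{m-1}$. The Gaussian moment is the largest of the three.

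**Lemma 3.1.** *Let $\delta\in(0,1]$, $\beta>0$ and $d\ge10(2+\beta)\delta^{-2}\log n$. Fix at most $n^2/2$ vectors of $\mathbb R^N$. With probability at least $1-n^{-\beta}$, each of these vectors $y$ satisfies*

$$(1-\delta)\|y\|^2\le\|\mathsf R^\top y\|^2\le(1+\delta)\|y\|^2. \tag{3}$$

See Appendix A for the proof.

### 3.2. Ideal filtering of random signals

With the ideal filter, CSC estimates $D_{ij}$ by $\tilde D_{ij}=\|\mathsf R^\top\mathsf H\mathsf V_k(\boldsymbol\delta_i-\boldsymbol\delta_j)\|$.

**Theorem 3.2** (Tremblay et al., 2016b)**.** *Let $\epsilon\in(0,1]$, $\beta>0$ and $d\ge\frac{4+2\beta}{\epsilon^2/2-\epsilon^3/3}\log N$. With probability at least $1-N^{-\beta}$, every pair of nodes satisfies*

$$(1-\epsilon)D_{ij}\le\tilde D_{ij}\le(1+\epsilon)D_{ij}.$$

Appendix B derives this from the lemma. We include it for completeness: our proof of the general theorem does not use it.

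## 4. Norm conservation in practice

### 4.1. Non-ideal filtering of random signals

In practice, $\mathsf H$ is replaced by $\tilde{\mathsf H}=\tilde h(\mathsf L)$ for a polynomial $\tilde h$, and only $n$ nodes $\omega_1,\dots,\omega_n$ are kept. They are drawn independently of $\mathsf R$, so we condition on them and treat them as fixed. The true and estimated distances are

$$D^r_{ij}=D_{\omega_i\omega_j},\qquad \tilde D^r_{ij}=\big\|\mathsf R^\top\tilde{\mathsf H}\mathsf V_k(\boldsymbol\delta_{\omega_i}-\boldsymbol\delta_{\omega_j})\big\|.$$

**Approximation error.** The errors of $\tilde h$ in the pass band and in the stop band are

$$e_1=\max_{l\le k}|\tilde h(\lambda_l)-1|,\qquad e_2=\max_{l>k}|\tilde h(\lambda_l)|.$$

**The resolution parameter.** Relative accuracy is required only for distances of at least a chosen value $D^r_{min}\in(0,\sqrt2]$. We measure the stop-band error on this scale by

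$$b=\frac{\sqrt2\,e_2}{D^r_{min}\,v}.$$

Since $D^r_{min}\,v\le\sqrt2$, we have $b\ge e_2$.

**Theorem 4.1** (General norm conservation theorem; Tremblay et al., 2016b)**.** *Let $\delta\in(0,1]$, $\beta>0$ and $d\ge\frac{16(2+\beta)}{\delta^2-\delta^3/3}\log n$. Suppose that*

$$\sqrt{|e_1^2-e_2^2|}+b\le\frac{\delta}{2+\delta}. \tag{4}$$

*Then, with probability at least $1-2n^{-\beta}$, all $i,j\in\{1,\dots,n\}$ satisfy*

$$\begin{aligned}(1-\delta)D^r_{ij}\le\tilde D^r_{ij}&\le(1+\delta)D^r_{ij}&&\text{if }D^r_{ij}\ge D^r_{min},\\ \tilde D^r_{ij}&<(1+\delta)D^r_{min}&&\text{if }D^r_{ij}<D^r_{min}.\end{aligned}$$

We prove it in the following stronger form.

**Theorem 4.2.** *Let $\delta\in(0,1]$, $\beta>0$ and $d\ge10(2+\beta)\delta^{-2}\log n$. Condition (4) implies*

$$(1+e_1)^2+b^2<1+\delta. \tag{5}$$

*Under (5) alone, with probability at least $1-n^{-\beta}$, all $i,j\in\{1,\dots,n\}$ satisfy*

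$$(1-\delta)D^r_{ij}\le\tilde D^r_{ij}<(1+\delta)\max\{D^r_{ij},D^r_{min}\}. \tag{6}$$

See Appendix C for the proof.

**Consequence of Theorem 4.2.** Condition (4) forces $b<\delta/2$, whereas (5) holds as soon as $e_1\le\delta/4$ and $b\le\sqrt\delta/2$. The gain has a simple cause. What leaks through the stop band is orthogonal to the pass-band signal, so their energies add. A triangle inequality discards this information.

**Important remark.** Like the original theorem, both statements concern the exact normalisation $\mathsf V_k$. They do not analyse the empirical row normalisation that stands in for it in the CSC algorithm.

### 4.2. Simplicity considerations

The original proof writes $\tilde{\mathsf H}=\mathsf H+\mathsf E$, and most of its length goes into handling $\mathsf E$.

| | Original proof | Present proof |
|---|---|---|
| Filter | split in two, then recombined by triangle inequalities | kept whole |
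| Spectral estimate | $\Vert\mathsf Ex\Vert^2$ expanded and regrouped around $e_1^2-e_2^2$ | termwise bound in (1) |
| Random events | one for $\mathsf H$ (Theorem 3.2), one for $\mathsf E$ | one |
| Small and large distances | two cases | one inequality |
| Concentration | quoted from Achlioptas (2003) | proved, with one computation for both tails and all three laws |

The argument of Ramasamy & Madhow (2015) also has a single random event. Applied to normalised features, however, it leaves an additive error $\sqrt2\max\{e_1,e_2\}/v$. Condition (4) does not make this small compared with $D^r_{min}$, since it allows $e_1=\delta/(2+\delta)$ and $e_2=0$ at every resolution. One could repair their argument by importing the original estimate of $\|\mathsf Ex\|$. The present proof needs neither that estimate nor the splitting.

## 5. An example: disjoint cliques

The orders $e_1=O(\delta)$ and $b=O(\sqrt\delta)$ allowed by (5) cannot be improved. Take $k\ge2$ disjoint cliques of $s\ge2$ nodes each. The eigenvalues of $\mathsf L$ are $0$, with multiplicity $k$, and $s/(s-1)$. Every node has $v_k(i)^2=1/s$. Let $\tilde h$ be the affine function with values $1+e_1$ and $e_2$ at these two eigenvalues. Choose $D^r_{min}=\sqrt2$, so that $b^2=se_2^2$.

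For two sampled nodes in different cliques, $(D^r_{ij})^2=2$ and $\|x\|^2=2s$. By the law of large numbers and (1), as $d\to\infty$,

$$\left(\frac{\tilde D^r_{ij}}{D^r_{ij}}\right)^2\longrightarrow\frac{\|\tilde{\mathsf H}x\|^2}{2}=(1+e_1)^2+\Big(1-\frac1s\Big)b^2$$

in probability. If (6) holds with probability bounded away from zero for all large $d$, this limit is at most $(1+\delta)^2$. Hence $e_1\le\delta$ and $b^2\le6\delta$ are necessary.

## 6. Conclusion

The general norm conservation theorem is the product of two bounds on energy, one for the filter and one for the random signals. Proving it this way removes the error operator and is short enough to include the concentration argument. It also gives a smaller sufficient number of signals, half the failure probability, and a weaker condition on the filter.

## Appendix A. Proof of Lemma 3.1

*Proof.* Consider one vector $y$. By homogeneity we may take $\|y\|=1$. Then $S=\|\mathsf R^\top y\|^2$ is the average of $d$ independent copies of $Z^2$, where $Z=\sum_a y_a\xi_a$ and the $\xi_a$ are independent copies of $\xi$. In particular $\mathbb EZ^2=1$.

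Expand $\mathbb EZ^{2m}$. The terms containing an odd power of some $\xi_a$ vanish, and the others have nonnegative coefficients. The sum is therefore largest when the $\xi_a$ are Gaussian, in which case $Z$ is standard Gaussian. Thus $\mathbb EZ^{2m}\le(2m-1)!!$.

The numbers $(2m-1)!!/m!$ equal $3/2$ at $m=2$, and their successive ratios $(2m+1)/(m+1)$ are less than $2$. For $|t|\le1/5$, the exponential series therefore converges absolutely in expectation, and

$$\mathbb E\exp(tZ^2)\le1+t+\frac32t^2\sum_{q\ge0}\Big(\frac25\Big)^q=1+t+\frac52t^2\le\exp\Big(t+\frac52t^2\Big).$$

By independence, $\mathbb E\exp\big(td(S-1)\big)\le\exp(5dt^2/2)$. Markov's inequality with $t=\pm\delta/5$ gives

$$\mathbb P\big(|S-1|>\delta\big)\le2\exp\Big(-\frac{d\delta^2}5+\frac{d\delta^2}{10}\Big)\le2n^{-2-\beta}.$$

A union bound over the at most $n^2/2$ vectors finishes the proof. ∎

## Appendix B. Proof of Theorem 3.2

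*Proof.* Put $\delta=\epsilon(2-\epsilon)\in(0,1]$. Then $\delta^2\ge\epsilon^2(3-2\epsilon)$, so the hypothesis gives $d\ge12(2+\beta)\delta^{-2}\log N$. Apply Lemma 3.1, with $n=N$, to the vectors $\mathsf H\mathsf V_k(\boldsymbol\delta_i-\boldsymbol\delta_j)$ for $i<j$. Their norms are the $D_{ij}$, by (1) and (2). Since $1-\delta=(1-\epsilon)^2$ and $1+\delta\le(1+\epsilon)^2$, taking square roots in (3) gives the claim. ∎

## Appendix C. Proof of Theorems 4.1 and 4.2

*Proof.* **The hypothesis.** Assume (4) and put $\eta=\delta/(2+\delta)$. Since $e_1\le\sqrt{|e_1^2-e_2^2|}+e_2$ and $e_2\le b$, both $e_1$ and $b$ are at most $\eta$. Hence

$$(1+e_1)^2+b^2\le1+2\eta+2\eta^2<1+\frac{2\eta}{1-\eta}=1+\delta,$$

which is (5). From now on we assume only (5). It gives $2e_1<\delta$, so $e_1<1$ and $(1-e_1)^2\ge1-\delta$.

**The filter.** Let $y_{ij}=\tilde{\mathsf H}\mathsf V_k(\boldsymbol\delta_{\omega_i}-\boldsymbol\delta_{\omega_j})$, so that $\tilde D^r_{ij}=\|\mathsf R^\top y_{ij}\|$. The weight $\tilde h(\lambda_l)^2$ in (1) lies between $(1-e_1)^2$ and $(1+e_1)^2$ for $l\le k$, and between $0$ and $e_2^2$ for $l>k$. By (2), and because $2e_2^2/v^2=b^2(D^r_{min})^2$,

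$$(1-e_1)^2(D^r_{ij})^2\le\|y_{ij}\|^2\le(1+e_1)^2(D^r_{ij})^2+b^2(D^r_{min})^2.$$

With (5), this gives

$$(1-\delta)(D^r_{ij})^2\le\|y_{ij}\|^2<(1+\delta)\max\{D^r_{ij},D^r_{min}\}^2. \tag{7}$$

**The random signals.** By Lemma 3.1, with probability at least $1-n^{-\beta}$, inequality (3) holds for all $y_{ij}$ with $i<j$. It then holds for all pairs, as $y_{ji}=-y_{ij}$ and $y_{ii}=0$. Insert (7) in (3) and take square roots to obtain (6). This proves Theorem 4.2.

Theorem 4.1 follows, because its lower bound on $d$ is at least that of Theorem 4.2 and (6) contains both of its conclusions. ∎
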